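\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Quadratic Privacy-Signaling Games and\\ the Least Favorable Log-Concave Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quadratic privacy-signaling game, in which a sender wants a receiver to estimate one random vector well and another one poorly. For Gaussian sources, Kaz{\i}kl{\i}, Gezici and Y\"uksel found a linear payoff dominant Nash equilibrium that is also a Stackelberg equilibrium. We remove the Gaussian assumption. For every source with finite second moments, over noiseless channels and a broad class of noisy ones, a payoff dominant Nash equilibrium attains the Stackelberg value. Our main result is the exact worst case of this value over log-concave sources. If the nonprivate variable is scalar and the private vector has any dimension, the sender gains at least $2/3$ of what it gains with a Gaussian source of the same covariance, and $2/3$ is optimal. With a one-bit channel, the optimal fraction is $\pi/4$ in all dimensions. A single family of sources, built from two exponential random variables, is asymptotically least favorable for every channel without an input constraint. We also obtain the exact constant for $\kappa$-concave sources throughout the finite variance range $\kappa>-1/2$, which includes heavy-tailed sources and uniform distributions on convex bodies.
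\end{abstract}

\section{Introduction and System Model}

Users of smart meters, wearable sensors and similar devices release data which is useful to a service provider but correlated with information they prefer to keep. The privacy-signaling game of Kaz{\i}kl{\i}, Gezici and Y\"uksel \cite{KGY} models this conflict and solves it for Gaussian sources. Their solution uses the independence of uncorrelated Gaussian variables. Measurements, however, are often nonnegative, bounded or heavy-tailed. A message can then be uncorrelated with a variable and still disclose it to a nonlinear decoder. In this manuscript, we determine how much of the Gaussian equilibrium performance survives.

The sender observes $S=(X,Y)\in\R^n$, where $X\in\R^{n_X}$ is private, $Y\in\R^{n_Y}$ is nonprivate, $n_X,n_Y\geq1$ and $n=n_X+n_Y$. The source $S$ has zero mean and a positive definite covariance matrix $\Sigma$. A possibly randomized encoder $\gamma^e$ produces a channel input $Z$, and a decoder $\gamma^d$ maps the channel output $R$ to an estimate of $S$. For a privacy parameter $\delta>0$, let $q(x,y)\triangleq\|y\|^2-\delta\|x\|^2$. The sender and the receiver minimize, respectively,
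\begin{align}
J^e(\gamma^e,\gamma^d)=\E[q(S-\gamma^d(R))],\qquad
J^d(\gamma^e,\gamma^d)=\E[\|S-\gamma^d(R)\|^2].
\end{align}
Throughout, including for deviations, we consider only pairs of policies with $J^d<\infty$, so that $J^e$ is well defined.

At a Nash equilibrium, neither player can lower its cost by changing only its own policy. At a Stackelberg equilibrium, the sender commits to the encoder that is best for it when the receiver responds optimally. Under both concepts, the receiver's estimate is $\hat S\triangleq\E[S|R]$. A hat always denotes conditional expectation given $R$. We then have
\begin{align}\label{eq:costs}
J^e=\E[q(S)]-\E[q(\hat S)],\qquad J^d=\E[\|S\|^2]-\E[\|\hat S\|^2].
\end{align}
We call $G\triangleq\E[q(\hat S)]$ the \emph{gain} of the encoder. It is the amount by which the sender improves on staying silent. The supremum of $G$ over all allowed encoders is denoted by $G^*$.

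As in \cite{KGY,Tamura}, write $W\triangleq\Sigma^{1/2}\mathrm{diag}(-\delta I,I)\Sigma^{1/2}=Q\,\mathrm{diag}(\lambda_1,\dots,\lambda_n)Q^T$, where $Q$ is orthogonal and $\lambda_1\geq\dots\geq\lambda_{n_Y}>0>\lambda_{n_Y+1}\geq\dots\geq\lambda_n$. The vector $T\triangleq Q^T\Sigma^{-1/2}S$ has identity covariance, and
\begin{align}\label{eq:gain}
G=\sum_{i=1}^n\lambda_i\,\E[\hat T_i^2].
\end{align}
We write $T=(U,V)$ with $U\in\R^{n_Y}$. For a Gaussian source and $R=Z$, sending $U$ yields both a payoff dominant Nash equilibrium and a Stackelberg equilibrium \cite[Theorems 1 and 2]{KGY}. Its gain is $\lambda_1+\dots+\lambda_{n_Y}$.

A channel is a Markov kernel between standard Borel spaces. It is \emph{unconstrained} if every encoder is allowed. It is \emph{standard} if it has one of the following forms.
\begin{itemize}
\item \emph{Noiseless:} $R=Z$, and $Z$ ranges over $\R^n$ (the perfect channel) or over $\{1,\dots,M\}$.
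\item \emph{Noisy:} $Z$ ranges over a closed subset of a Euclidean space, subject to a feasible constraint $\E[\|Z\|^2]\leq P$. With respect to a $\sigma$-finite measure, the channel has a strictly positive density $p(r|z)$, which is bounded and continuous in $z$ for each $r$.
\end{itemize}
The perfect, Gaussian noise and discrete noiseless channels of \cite{KGY} are standard. Finite channels with positive transition probabilities and peak-limited Gaussian channels are both standard and unconstrained, since $P$ may be taken large.

\subsection{Literature Review}

Signaling without commitment goes back to Crawford and Sobel \cite{CS}, and signaling with commitment to Kamenica and Gentzkow \cite{KG}. Tamura \cite{Tamura} bounds the value of quadratic persuasion by a semidefinite program and shows that Gaussian sources attain the bound. For other sources it need not be tight; see Say{\i}n and Ba\c{s}ar \cite{SB}. Recent work following \cite{KGY} treats Gaussian sources under other cost mismatches \cite{MVL} and finite sources \cite{KGY26}. Estimation under privacy constraints is studied, without an equilibrium requirement, in \cite{ADAL,RG}.

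For general sources and the perfect channel, the closest works are those of Kramkov and Xu \cite{KX} and Kramkov and S\^irbu \cite{KS1,KS2} on backward martingale transport. They prove that $G^*$ is attained, and that an optimal $\hat S$ minimizes $q(S-a)$ over the points $a$ of a maximal monotone set. In our terms, this says that the Stackelberg solution is a Nash equilibrium. Related structural results appear in \cite{MS,DK}. These works describe the form of an optimal policy. We are not aware of an earlier sharp lower bound on its value for log-concave sources, with or without a channel.

Our proof draws on several known ideas. Repeated cutting by hyperplanes is used in the localization method \cite{LS} and in multidimensional cheap talk \cite{CH}. We use the convex bodies that Ball \cite{Ball} associated with log-concave densities, in the generality due to Bobkov \cite{Bobkov}, together with a sign change argument in the style of \cite{KN}. The log-concave case of the moment inequality in Lemma~\ref{lem:moment} is due to Melbourne, Roysdon, Tang and Tkocz \cite{MRTT}; see also Eitan \cite{Eitan}.

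\subsection{Contributions of the Manuscript}

\begin{itemize}
\item Theorem~\ref{thm:Nash} shows that a payoff dominant Nash equilibrium attains $G^*$ for every source and every standard channel. The perfect channel case essentially follows from \cite{Tamura,KS1}, and we claim no novelty for it.
\item Theorem~\ref{thm:main}, the main result, computes the infimum of $G^*/\lambda_1$ over $\kappa$-concave sources. It holds in all dimensions, for every $\delta$, every $\kappa\in(-1/2,1/n]$ and every unconstrained channel.
\item For log-concave sources, this yields the optimal comparison with the Gaussian gain in two settings. The constant is $2/3$ for scalar $Y$ and the perfect channel (Corollary~\ref{cor:scalar}), and $\pi/4$ for arbitrary dimensions and a one-bit channel (Theorem~\ref{thm:discrete}).
\end{itemize}

\subsection{Organization of the Manuscript}

Section~\ref{sec:Nash} treats Nash equilibria, and Section~\ref{sec:Stack} determines the worst case Stackelberg gain. Section~\ref{sec:channel} considers two particular channels. Section~\ref{sec:num} lists some values of the constants, and Section~\ref{sec:conc} concludes. Supporting lemmas are proved in the Appendix.

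\section{Nash Equilibria}\label{sec:Nash}

In this section, we show that the sender needs no commitment to obtain $G^*$. For standard channels, all later bounds on $G^*$ are therefore statements about a payoff dominant Nash equilibrium.

\begin{definition}[\cite{HS,KGY}]
A Nash equilibrium is \emph{payoff dominant} if no other Nash equilibrium lowers the cost of one player without raising the cost of the other.
\end{definition}

\begin{theorem}\label{thm:Nash}
Consider an arbitrary source and a standard channel.
\begin{enumerate}
\item[(i)] Stackelberg equilibria exist. Each becomes a Nash equilibrium after a suitable change of the decoder on a set of outputs of probability zero.
\item[(ii)] At least one of these Nash equilibria is payoff dominant.
\item[(iii)] For the perfect channel, $0<G^*\leq\lambda_1+\dots+\lambda_{n_Y}$. The upper bound is attained if and only if $\E[V|U]=0$. In that case, sending $U$ and decoding linearly is a payoff dominant Nash equilibrium.
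\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:compact}, the attainable matrices $\E[\hat S\hat S^T]$ form a compact set. Hence $G^*$ is attained, and Lemma~\ref{lem:Nash} completes the proof of (i).

By the same compactness, some encoder maximizes $\E[\|\hat S\|^2]$ among those attaining $G^*$. Every Nash equilibrium satisfies \eqref{eq:costs}. If it is no worse for the sender than the chosen one, then it attains $G^*$, and so it is no better for either player. This proves (ii).

For (iii), the linear map $h\mapsto\E[h(T)(1,T)]$ from bounded functions to $\R^{n+1}$ is onto, since no nonzero affine function of $T$ vanishes almost surely. Choose $h$ with $|h|\leq1$, $\E[h(T)]=0$ and $\E[h(T)T]=(\epsilon,0,\dots,0)$, where $\epsilon>0$. Sending one of two messages with probabilities $(1\pm h(T))/2$ gives $G=\lambda_1\epsilon^2>0$.

The upper bound follows from \eqref{eq:gain}, with equality exactly when $\hat U=U$ and $\hat V=0$. In this case, $U$ is a function of $R$, and thus $\E[V|U]=\E[\hat V|U]=0$. Conversely, suppose that $\E[V|U]=0$. Then the best response to sending $U$ is the linear decoder that estimates $T$ by $(z,0)$ when $z\in\R^{n_Y}$ is reported. Against this decoder, reporting $z=U$ is optimal. All encoders attaining the bound give the same $\hat S$, so this equilibrium is payoff dominant.
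\end{IEEEproof}

\section{Stackelberg Equilibria}\label{sec:Stack}

By Theorem~\ref{thm:Nash}(iii), Gaussian sources are most favorable over the perfect channel among sources with a given covariance. We now identify the least favorable sources under a shape constraint.

\begin{definition}[\cite{Borell}]
A finite measure $\nu$ on $\R^n$ is \emph{$\kappa$-concave} if
\[
\nu(tA+(1-t)B)\geq\big(t\,\nu(A)^\kappa+(1-t)\,\nu(B)^\kappa\big)^{1/\kappa}
\]
for all $t\in(0,1)$ and all compact sets $A,B$ of positive measure. For $\kappa=0$, the right-hand side is the weighted geometric mean, and $\nu$ is called \emph{log-concave}.
\end{definition}

Uniform distributions on convex bodies in $\R^n$ are $(1/n)$-concave. Multivariate Student distributions with $d$ degrees of freedom are $(-1/d)$-concave. The class guarantees finite variance exactly when $\kappa>-1/2$.

The channel enters our result through a single number. Let $\Xi$ be uniform on $[-1,1]$, and define
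\begin{align}\label{eq:g}
g\triangleq\sup\,\E\big[(\E[\Xi|R])^2\big],\qquad c_\kappa\triangleq\frac{2(1+2\kappa)}{1+\kappa},
\end{align}
where the supremum is over all encoders of $\Xi$. Thus, $1/3-g$ is the least mean squared error for sending $\Xi$ over the channel when there is no privacy concern.

\begin{theorem}\label{thm:main}
Fix $n_X,n_Y\geq1$, $\delta>0$ and $\kappa\in(-1/2,1/n]$.
\begin{enumerate}
\item[(i)] For every $\kappa$-concave source and every unconstrained channel,
\begin{align}\label{eq:main}
G^*\geq c_\kappa\,g\,\lambda_1.
\end{align}
\item[(ii)] There are $\kappa$-concave sources, indexed by $\eta>0$, for which $G^*\leq(c_\kappa g+O(\eta^2))\lambda_1$ as $\eta\to0$, uniformly over all unconstrained channels. Consequently, for each such channel, the infimum of $G^*/\lambda_1$ over $\kappa$-concave sources equals $c_\kappa g$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
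For (i), the sender first forms a nearly uniform random variable which moves the conditional mean of $T$ only along the first axis. Lemma~\ref{lem:message} provides $\beta\in(-1,1)$, $L\geq\sqrt{c_\kappa}$ and a random variable $\Xi'$, generated from $T$, such that
\begin{align}\label{eq:message}
\Xi'\text{ has density }\frac{1-\beta\xi}{2}\text{ on }[-1,1],\qquad
\E[T|\Xi']=\Big(\frac{L\,\Xi'}{1-\beta\,\Xi'},0,\dots,0\Big).
\end{align}

Take any encoder for the uniform variable $\Xi$. Let $\mu$ be the resulting law of $R$, and let $\psi(r)=\E[\Xi|R=r]\in[-1,1]$. Fix $\epsilon\in\{-1,1\}$, and let the sender feed $\epsilon\Xi'$ to this encoder. Since $\epsilon\Xi'$ has density $(1-\epsilon\beta\xi)/2$, \eqref{eq:message} gives
\[
\Pr(R\in F)=\int_F(1-\epsilon\beta\psi)\,d\mu,\qquad
\E[T_1\mathbf 1_{\{R\in F\}}]=\epsilon L\int_F\psi\,d\mu
\]
for every measurable set $F$, and $\hat T_i=0$ for $i\geq2$. By \eqref{eq:gain}, the gain is $\lambda_1L^2\int\psi^2/(1-\epsilon\beta\psi)\,d\mu$. Its average over the two values of $\epsilon$ is
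\[
\lambda_1L^2\int\frac{\psi^2}{1-\beta^2\psi^2}\,d\mu\geq c_\kappa\lambda_1\int\psi^2\,d\mu.
\]
One of the two values does at least as well as the average. Taking the supremum over encoders of $\Xi$ proves (i).

For (ii), let $\Theta$ have density proportional to $(1-\kappa\sum_i\theta_i)^{1/\kappa-n}$ on the set of $\theta\in(0,\infty)^n$ with $\kappa\sum_i\theta_i<1$. For $\kappa=0$, take independent standard exponential components. This law is $\kappa$-concave by fact (F1) in the Appendix. The sum $\Theta_1+\Theta_2$ has density proportional to $t(1-\kappa t)^{1/\kappa-2}$, so its first two moments are $2/(1+\kappa)$ and $6/((1+\kappa)(1+2\kappa))$. Put
\[
\Gamma=\frac{1+\kappa}{2}(\Theta_1+\Theta_2),\qquad \Xi=\frac{\Theta_1-\Theta_2}{\Theta_1+\Theta_2}.
\]
Then $\E[\Gamma]=1$ and $\E[\Gamma^2]=3/c_\kappa$. Also, $\Xi$ is uniform on $[-1,1]$ and independent of $(\Gamma,\Theta_3,\dots,\Theta_n)$. Define the source by
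\begin{align}\label{eq:worst}
X_1=(\Gamma-1)/\eta,\qquad Y_1=\Gamma\,\Xi,
\end{align}
and let its remaining $n-2$ components be $\eta(\Theta_i-\E[\Theta_i])$, $i\geq3$. This source is an invertible affine image of $\Theta$, so it is $\kappa$-concave. Since $Y_1$ is uncorrelated with all other components, $\E[Y_1^2]=1/c_\kappa$ is an eigenvalue of $W$. Hence $c_\kappa\lambda_1\geq1$.

Now consider any encoder, and reweight the joint law of $(S,Z,R)$ by the density $\Gamma$. Under the new law, $\Xi$ is still uniform, and $R$ is still obtained from $Z$ through the same channel. The conditional mean of $\Xi$ given $R$ under this law is $\psi=\hat Y_1/\hat\Gamma$. Therefore, $|\psi|\leq1$, and $\E[\hat\Gamma\psi^2]\leq g$ by \eqref{eq:g}. With $\zeta=(\E[(\hat\Gamma-1)^2])^{1/2}$, we get
\[
\E[\hat Y_1^2]=\E[\hat\Gamma\psi^2]+\E[\hat\Gamma(\hat\Gamma-1)\psi^2]\leq g+\zeta+\zeta^2.
\]
The other components of $Y$ have total variance $O(\eta^2)$, and $\E[\hat X_1^2]=\zeta^2/\eta^2$. For $\eta^2<\delta$, it follows that
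\[
G\leq g+\zeta-\Big(\frac{\delta}{\eta^2}-1\Big)\zeta^2+O(\eta^2)\leq g+\frac{\eta^2}{4(\delta-\eta^2)}+O(\eta^2).
\]
Together with $c_\kappa\lambda_1\geq1$, this proves (ii).
\end{IEEEproof}

Next, we specialize to a scalar nonprivate variable, for which $\lambda_1$ is the entire Gaussian gain.

\begin{corollary}\label{cor:scalar}
Let $n_Y=1$, let the channel be perfect, and let $G_{\mathrm{Gauss}}$ be the equilibrium gain of \cite{KGY} for the Gaussian source with covariance $\Sigma$. Every log-concave source with covariance $\Sigma$ admits a payoff dominant Nash equilibrium which is also a Stackelberg equilibrium, and its gain satisfies
\[
\tfrac23\,G_{\mathrm{Gauss}}\leq G^*\leq G_{\mathrm{Gauss}}.
\]
Both constants are optimal for every $n_X$ and $\delta$. For $\kappa$-concave sources with $\kappa\in(-1/2,1/n]$, the optimal lower constant is $\frac23\cdot\frac{1+2\kappa}{1+\kappa}$.
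\end{corollary}

\begin{IEEEproof}
Apply Theorems~\ref{thm:Nash} and \ref{thm:main} with $G_{\mathrm{Gauss}}=\lambda_1$ and $g=1/3$.
\end{IEEEproof}

\begin{remark}
The constant tends to zero as $\kappa\downarrow-1/2$. Hence no positive fraction of the Gaussian gain can be guaranteed for arbitrary sources, even though Theorem~\ref{thm:Nash}(iii) always gives an informative equilibrium.
\end{remark}

\begin{remark}
Lemma~\ref{lem:message} applies to any whitening of the source. For scalar $Y$, take as first coordinate the normalized error of the best linear estimate of $Y$ from $X$, and as the other coordinates the whitened $X$. Every log-concave source then admits a message $Z$ with
\[
\E[X|Z]=0,\qquad \mathrm{Var}(\E[Y|Z])\geq\tfrac23\big(\Sigma_Y-\Sigma_{YX}\Sigma_X^{-1}\Sigma_{XY}\big).
\]
No decoder, linear or not, can use this message to reduce its mean squared error for $X$.
\end{remark}

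\section{A Channel between the Sender and the Receiver}\label{sec:channel}

We now consider the two channels that \cite{KGY} analyzes for scalar Gaussian sources. In this section, the source is $\kappa$-concave with $\kappa\in(-1/2,1/n]$, and its dimensions are arbitrary.

\subsection{Gaussian Noise Channel between the Sender and the Receiver}

Let $R$ be the sum of a scalar input $Z$ and independent Gaussian noise of variance $\sigma^2$, subject to $\E[Z^2]\leq P$. For scalar Gaussian sources, the equilibrium of \cite[Theorem 5]{KGY} has gain $\lambda_1P/(P+\sigma^2)$. The power constraint puts this channel outside Theorem~\ref{thm:main}, but the same message can be used.

\begin{theorem}\label{thm:awgn}
There is a payoff dominant Nash equilibrium, which is also a Stackelberg equilibrium, with gain
\[
G^*\geq\frac{c_\kappa}{3}\cdot\frac{\lambda_1P}{P+\sigma^2}.
\]
No constant larger than $c_\kappa/3$ is valid at all signal-to-noise ratios.
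\end{theorem}

\begin{IEEEproof}
Existence follows from Theorem~\ref{thm:Nash}. Let $B=L\Xi'/(1-\beta\Xi')$ with $\Xi'$ as in \eqref{eq:message}. Then $\E[T|B]=(B,0,\dots,0)$ and
\[
\E[B^2]=\frac{L^2}{2}\int_{-1}^1\frac{\xi^2}{1-\beta^2\xi^2}\,d\xi\geq\frac{c_\kappa}{3}.
\]
Send the multiple of $B$ that has power $P$. Then $\hat T=(\hat B,0,\dots,0)$, and comparison with the best linear estimator gives $\E[\hat B^2]\geq\E[B^2]P/(P+\sigma^2)$. For the last claim, $G^*$ never exceeds its value for the perfect channel. Let $P\to\infty$ and use Theorem~\ref{thm:main}(ii).
\end{IEEEproof}

\subsection{Discrete Noiseless Channel between the Sender and the Receiver}

Let $R=Z\in\{1,\dots,M\}$ with $M\geq2$.

\begin{theorem}\label{thm:discrete}
\begin{enumerate}
\item[(i)] There is a payoff dominant Nash equilibrium, which is also a Stackelberg equilibrium, whose encoder is a deterministic quantizer with convex cells. Its gain satisfies
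\[
G^*\geq\frac{c_\kappa}{3}\Big(1-\frac1{M^2}\Big)\lambda_1,
\]
and the constant is optimal for all $M$, $n_X$, $n_Y$, $\delta$ and $\kappa$.
\item[(ii)] For $M=2$ and arbitrary $n_X$ and $n_Y$, the gain $G^*$ of a log-concave source is at least $\pi/4$ times that of the Gaussian source with the same covariance. The constant is optimal.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Take the equilibrium of Theorem~\ref{thm:Nash}(ii). The sender almost surely induces an estimate $a$ that minimizes $q(S-a)$ among the available estimates. For $a\neq a'$, the function $s\mapsto q(s-a)-q(s-a')$ is affine and nonconstant. The cells are therefore convex, and ties have probability zero because the source has a density. Using one message for each distinct estimate makes the encoder deterministic. The least mean squared error for $\Xi$ with $M$ reconstruction points is $1/(3M^2)$. Hence $g=(1-M^{-2})/3$, and Theorem~\ref{thm:main} gives (i).

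For $M=2$, the vector $\hat T$ has zero mean and at most two values. Thus $\hat T=\E[e^TT|R]\,e$ for some unit vector $e$. If $T$ is Gaussian, then $\E[(\E[e^TT|R])^2]\leq2/\pi$, since the sign is an optimal two-level quantizer of a standard Gaussian variable. So $G\leq2\lambda_1/\pi$, with equality when the sign of $T_1$ is sent. The optimal log-concave bound in (i) is $\lambda_1/2$, which proves (ii).
\end{IEEEproof}

\section{Numerical Examples}\label{sec:num}

Table~\ref{tab} lists the exact worst case of $G^*/\lambda_1$ for noiseless channels. In every class, the guarantee with one bit is three quarters of the guarantee with the perfect channel.

\begin{table}[h]
\caption{The infimum of $G^*/\lambda_1$ over $\kappa$-concave sources.}\label{tab}
\centering
\begin{tabular}{c|l|c|c|c}
$\kappa$ & The class contains & $M=2$ & $M=4$ & Perfect channel\\\hline
$-1/3$ & Student laws with 3 degrees of freedom & $1/4$ & $5/16$ & $1/3$\\
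$0$ & Gaussian, Laplace and exponential laws & $1/2$ & $5/8$ & $2/3$\\
$1/3$ & Uniform laws on convex bodies in $\R^3$ & $5/8$ & $25/32$ & $5/6$\\
$1/2$ & Uniform laws on convex bodies in $\R^2$ & $2/3$ & $5/6$ & $8/9$
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}

The coincidence of Stackelberg and payoff dominant Nash equilibria has been extended to arbitrary sources over standard channels. The worst case of $G^*/\lambda_1$ over $\kappa$-concave sources has been computed for every unconstrained channel, and the sources in \eqref{eq:worst} approach it for all these channels at once.

One natural question is not settled here. For $n_Y>1$, the bound \eqref{eq:main} is optimal as a multiple of $\lambda_1$, but it makes no use of $\lambda_2,\dots,\lambda_{n_Y}$. We conjecture that $G^*\geq\frac23(\lambda_1+\dots+\lambda_{n_Y})$ for all log-concave sources over the perfect channel. We have proved this only for $n_Y=1$.

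\appendices
\section{Supporting Results}

The first two lemmas are used in the proof of Theorem~\ref{thm:Nash}.

\begin{lemma}\label{lem:compact}
For a standard channel, the set of attainable matrices $\E[\hat S\hat S^T]$ is compact.
\end{lemma}

\begin{IEEEproof}
Take a sequence of encoders with estimates $\hat S_k$. Suppose first that the channel is noiseless. Each $\|\hat S_k\|^2$ is bounded by a conditional expectation of $\|S\|^2$, so these variables are uniformly integrable. Along a subsequence, $(S,\hat S_k)$ converges in law to some $(S,A)$, together with its second moments. The identity $\E[(S-\hat S_k)h(\hat S_k)]=0$ for bounded continuous $h$ passes to the limit, so $\E[S|A]=A$. If each $\hat S_k$ has at most $M$ values, so does $A$. Sending $A$, or its label, attains the limit matrix.

For a noisy channel, the laws $\pi_k$ of $(S,Z)$ are tight. A subsequential limit $\pi$ has the correct source marginal and satisfies the power constraint. Define
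\[
(f_k,m_k,e_k)(r)=\int(1,s,\|s\|^2)\,p(r|z)\,d\pi_k(s,z).
\]
Since $p(r|\cdot)$ is bounded and continuous and the law of $S$ is fixed, these functions converge pointwise to their counterparts $f>0$, $m$ and $e$ for $\pi$. We have $\E[\hat S_k\hat S_k^T]=\int m_km_k^T/f_k$, with $\|m_k\|^2/f_k\leq e_k$ and $\int e_k=\int e=\E[\|S\|^2]$. The generalized dominated convergence theorem shows that the matrices converge to $\int mm^T/f$, which is attained by $\pi$.
\end{IEEEproof}

The next proof is a first order perturbation argument. A related one is used for the perfect channel in \cite{KS1}.

\begin{lemma}\label{lem:Nash}
Let the channel be standard and let the encoder $\gamma$ attain $G^*$. There is a version $a(r)$ of $\E[S|R=r]$ such that $(\gamma,a)$ is a Nash equilibrium.
\end{lemma}

\begin{IEEEproof}
Let $\mu$ be the law of $R$. Choose $a$ so that all its values lie in the support of the law of $\hat S$. The receiver cannot improve on $a$. Consider a deviation $\gamma'$ of the sender, with expectation $\E'$, output law $\mu'$ and conditional mean $a'$. By our convention, $\E'[\|a(R)\|^2]<\infty$.

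Suppose first that $\mu'$ has a density $h$ with respect to $\mu$, which is always so for a noisy channel. The mixture $\gamma_\epsilon=(1-\epsilon)\gamma+\epsilon\gamma'$ is an allowed encoder. Its conditional mean is $a_\epsilon=a+w_\epsilon(a'-a)$, where $w_\epsilon=\epsilon h/(1-\epsilon+\epsilon h)\in[0,1]$. By orthogonality of the estimation error to functions of $R$,
\[
(1-\epsilon)J^e(\gamma,a)+\epsilon J^e(\gamma',a)=J^e(\gamma_\epsilon,a)=J^e(\gamma_\epsilon,a_\epsilon)+\epsilon\,\E'[w_\epsilon\,q(a'-a)].
\]
Optimality of $\gamma$ gives $J^e(\gamma_\epsilon,a_\epsilon)\geq J^e(\gamma,a)$. Hence $J^e(\gamma',a)-J^e(\gamma,a)\geq\E'[w_\epsilon\,q(a'-a)]$. The right-hand side tends to zero with $\epsilon$ by dominated convergence, so the deviation is not profitable.

For a noiseless channel, let $Z'$ be the message of an arbitrary deviation. Given $Z'$, draw $Z''$ from $\mu$ conditioned on $\{z:\|a(z)-a(Z')\|<\epsilon\}$. This set has positive measure by the choice of $a$. The law of $Z''$ is absolutely continuous with respect to $\mu$, so sending $Z''$ is not profitable. As $\epsilon\to0$, its cost converges to that of $Z'$.
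\end{IEEEproof}

The remaining lemmas construct the message in \eqref{eq:message}. A function $f\geq0$ is called $\alpha$-concave if $\{f>0\}$ is convex and $f^\alpha/\alpha$ (or $\log f$, when $\alpha=0$) is concave there. An $\infty$-concave function is constant on this set. We use three classical facts.
\begin{enumerate}
\item[(F1)] For $\kappa\leq1/n$, a finite measure on $\R^n$ which is not carried by a hyperplane is $\kappa$-concave if and only if it has a $\kappa/(1-n\kappa)$-concave density. The property is preserved by affine maps, by restriction to convex sets and by decreasing $\kappa$ \cite{Borell}.
\item[(F2)] If $f$ is $\alpha$-concave on $\R^k\times\R$ with $\alpha>-1$, then $x\mapsto\int f(x,t)\,dt$ is $\alpha/(1+\alpha)$-concave \cite{Borell,BL}.
\item[(F3)] If real random variables $A$ and $B$ have the same finite mean and $\E[(B-t)_+]\leq\E[(A-t)_+]$ for all $t$, then they can be coupled so that $\E[A|B]=B$ \cite{Strassen}.
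\end{enumerate}

A \emph{model measure} is a measure $\tau$ on a nondegenerate compact interval $[l,h]$ with density $w^{-3}$, where $w$ is affine and positive on $[l,h]$. Its restriction to a nondegenerate closed subinterval is again a model measure. Put $C_\tau(t)=\int(z-t)_+\,d\tau$ and $\bar C_\tau(t)=\int(t-z)_+\,d\tau$. Model measures have the following single crossing property.

\begin{lemma}\label{lem:cross}
Let $\tau$ and $\tau'$ be model measures with the same mass and mean, on $[l,h]$ and $[l',h']$, where $l\leq l'$. If $C_{\tau'}(t_0)\geq C_\tau(t_0)$ for some $t_0\in(l,h)\cap(l',h')$, then $C_{\tau'}\geq C_\tau$ on $[t_0,\infty)$.
\end{lemma}

\begin{IEEEproof}
We may assume mass one and mean zero, so that $\bar C_\tau(t)=C_\tau(t)+t$. Let $\omega_\tau=(\sqrt{C_\tau}+\sqrt{\bar C_\tau})^2$, and similarly for $\tau'$. At each point, $C_{\tau'}\geq C_\tau$ is equivalent to $\omega_{\tau'}\geq\omega_\tau$. Outside $(l,h)$, we have $\omega_\tau(t)=|t|$. For $t\in[l,h]$, integration gives
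\[
C_\tau(t)=\frac{(h-t)^2}{2w(h)^2w(t)},\qquad \bar C_\tau(t)=\frac{(t-l)^2}{2w(l)^2w(t)},\qquad
\omega_\tau(t)=\frac{(h-l)^2\,w(t)}{2w(l)^2w(h)^2}.
\]
Thus $\omega_\tau$ agrees on $[l,h]$ with an affine function $k$. Define $k'$ in the same way for $\tau'$. Since $k'$ agrees with the convex function $|t|$ at $l'$ and $h'$, we have $k'(t)\leq|t|$ outside $(l',h')$. In particular, $k'\leq\omega_{\tau'}$ everywhere, and $k'(l)\leq|l|=k(l)$. By assumption $k'(t_0)\geq k(t_0)$, so $k'\geq k$ on $[t_0,\infty)$. On $[t_0,h]$, we get $\omega_{\tau'}\geq k'\geq k=\omega_\tau$. To the right of $h$, $C_\tau$ vanishes.
\end{IEEEproof}

From now on, write points of $\R^n$ as $(u,v)\in\R\times\R^{n-1}$. Let $\mathcal N$ be the class of nonzero finite $(-1/2)$-concave measures $\nu$ on $\R^n$ that have a density, finite second moments and $\int v\,d\nu=0$. For a measure $\tau$ on $\R$, write $\tau\prec\nu$ if
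\begin{align}\label{eq:order}
\int\phi(z,0)\,d\tau(z)=\int\phi\,d\nu\quad\text{and}\quad\int\phi(z,0)_+\,d\tau(z)\leq\int\phi_+\,d\nu
\end{align}
for every affine function $\phi$ on $\R^n$. This is the lift zonoid order of \cite{KM}. In general, that order is too weak to produce a message with prescribed conditional means. The purpose of the next two lemmas is to produce such a message in our situation.

A \emph{balanced cut of $\nu$ at $t$} is a function $\ell(u,v)=u-t-b^Tv$ with $\int_{\{\ell>0\}}v\,d\nu=0$. One exists for every $\nu\in\mathcal N$ and every $t$. Indeed, $b\mapsto\int(u-t-b^Tv)_+\,d\nu$ is differentiable because hyperplanes are null. It is coercive because $\int(-b^Tv)_+\,d\nu>0$ for $b\neq0$. At a minimizer, its gradient $-\int_{\{\ell>0\}}v\,d\nu$ vanishes.

\begin{lemma}\label{lem:cut}
Let $\ell$ be a balanced cut of $\nu\in\mathcal N$ at $t$, and suppose that the restrictions $\nu_\pm$ of $\nu$ to $\{\pm\ell>0\}$ are both nonzero. Then $\nu_\pm\in\mathcal N$. Moreover, there is a model measure $\tau$, with $t$ in the interior of its support, whose restrictions $\tau_+$ to $[t,\infty)$ and $\tau_-$ to $(-\infty,t]$ satisfy $\tau_\pm\prec\nu_\pm$.
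\end{lemma}

\begin{IEEEproof}
The first claim follows from (F1) and the balance condition. After a translation along the axis $\{v=0\}$ and a shear that fixes this axis, we may assume that $t=0$ and $\ell=u$. Let $p_\pm$ be the mass of $\nu_\pm$, and let $m_\pm=\int|u|\,d\nu_\pm>0$.

\emph{Step 1: A triangle.} We work in a plane with coordinates $x=(x_1,x_2)$. For $r>0$, put $d_\pm=\sqrt{6m_\pm/r}$. Choose the unique $r$ with
\[
\frac{p_+}{m_+}+\frac{p_-}{m_-}=2r\Big(\frac1{d_+}+\frac1{d_-}\Big).
\]
This equation says that the points $B_0=(r,0)$ and $B_\pm=(d_\pm p_\pm/m_\pm-r,\ \pm d_\pm)$ are collinear. Their line misses the origin, so it is $\{e_0=1\}$ for a linear function $e_0$. Let $\Delta_\pm$ be the triangle with vertices $0$, $B_0$ and $B_\pm$. Multiplying its area by its centroid gives
\begin{align}\label{eq:tri}
\int_{\Delta_\pm}x\,dx=(p_\pm,\pm m_\pm).
\end{align}

\emph{Step 2: Ball's body.} Fix a nonzero $b\in\R^{n-1}$. By (F1), the image of $\nu$ under $(u,v)\mapsto(1+b^Tv,u)$ has a density $\Phi^{-4}$, where $\Phi:\R^2\to(0,\infty]$ is convex. Define $N(0)=0$ and, for $x\neq0$,
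\[
N(x)^{-3}=3\int_0^\infty s^2\,\Phi(sx)^{-4}\,ds=3\int_0^\infty\big(y\,\Phi(x/y)\big)^{-4}\,dy.
\]
The function $y\,\Phi(x/y)$ is jointly convex for $y>0$. By (F2) with $\alpha=-1/4$, the positively homogeneous function $N$ is convex. Hence the closure $K$ of $\{N\leq1\}$ is a convex set containing the origin. Let $K_\pm=K\cap\{\pm x_2>0\}$. Polar coordinates give
\begin{align}\label{eq:Ball}
\int_{K_\pm}f(x)\,dx=\int f(1+b^Tv,u)\,d\nu_\pm
\end{align}
for every continuous $f$ that is positively homogeneous of degree one. Since $\int v\,d\nu_\pm=0$, \eqref{eq:tri} and \eqref{eq:Ball} show that
\begin{align}\label{eq:same}
\int_{K_\pm}k\,dx=\int_{\Delta_\pm}k\,dx\quad\text{for every linear function }k.
\end{align}

\emph{Step 3: $B_0\in K$.} Otherwise, there is a linear function $e$ with $e\leq1$ on $K$ and $\rho\triangleq e(B_0)>1$. The function $e-\rho e_0$ vanishes at $B_0$, so it is a multiple of $x_2$. Suppose that the multiple is nonnegative; the other case is identical with $K_-$ in place of $K_+$. Then $e_0\leq1/\rho$ on $K_+$. Let $k$ be linear with $k(B_0)=1$ and $k(B_+)=0$. Since $\Delta_+=\{x_2\geq0,\ k\geq0,\ e_0\leq1\}$, we have $K_+\cap\{k\geq0\}\subset\rho^{-1}\Delta_+$. Thus
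\[
\int_{K_+}k\,dx\leq\rho^{-3}\int_{\Delta_+}k\,dx<\int_{\Delta_+}k\,dx,
\]
which contradicts \eqref{eq:same}.

\emph{Step 4: Comparison.} Let $f$ be the positive part of a linear function. We claim that $\int_{\Delta_+}f\leq\int_{K_+}f$. By Step 3, $K$ meets the side $[B_0,B_+]$ in a segment $[B_0,B']$. If $B'=B_+$, then $\Delta_+\subset K$ and the claim is clear.

Otherwise, let $\mathcal C$ be the cone spanned by $B'$ and $B_+$. In the interior of $\mathcal C$, each ray from the origin leaves $K$ before it reaches that side, so $\mathbf 1_K\leq\mathbf 1_{\Delta_+}$. Outside $\mathcal C$, we have $\mathbf 1_K\geq\mathbf 1_{\Delta_+}$, since $K$ contains the triangle with vertices $0$, $B_0$ and $B'$. Let $k$ be the linear function that agrees with $f$ at $B'$ and $B_+$. The sublinear function $f-k$ is nonpositive on $\mathcal C$. It is nonnegative at every other point $x$ with $x_2>0$, because one of $B'$, $B_+$ is then a positive combination of $x$ and the other. Consequently,
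\[
\int_{\{x_2>0\}}(f-k)(\mathbf 1_K-\mathbf 1_{\Delta_+})\,dx\geq0,
\]
and \eqref{eq:same} proves the claim. The same argument applies to $K_-$ and $\Delta_-$.

\emph{Step 5: The model measure.} The triangles do not depend on $b$. By Step 4 and \eqref{eq:Ball} with $b=c/a_1$,
\begin{align}\label{eq:dom}
\int_{\Delta_\pm}(a_1x_1+a_2x_2)_+\,dx\leq\int(a_1+a_2u+c^Tv)_+\,d\nu_\pm
\end{align}
whenever $a_1\neq0$ and $c\neq0$. By continuity, \eqref{eq:dom} holds for all $a_1$, $a_2$ and $c$. The choice $(a_1,a_2,c)=(-1,0,0)$ shows that both triangles lie in $\{x_1\geq0\}$.

Let $\tau$ be the image of the measure $x_1\,dx$ on $\Delta_+\cup\Delta_-$ under $z=x_2/x_1$. It has density $e_0(1,z)^{-3}/3$ on an interval with $0$ in its interior. Equations \eqref{eq:tri} and \eqref{eq:dom} say exactly that $\tau_\pm\prec\nu_\pm$. Integrating \eqref{eq:order} for $\phi=\pm u-y$ over $y>0$ gives $\int z^2\,d\tau\leq\int u^2\,d\nu<\infty$. A density of the above form on a half-line has an infinite second moment. The interval is therefore bounded, and $\tau$ is a model measure.
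\end{IEEEproof}

We now cut repeatedly. Lemma~\ref{lem:cross} ensures that the model measure of the remaining part never becomes less spread out.

\begin{lemma}\label{lem:peel}
Let $\nu\in\mathcal N$ have mass at most one, and let $\tau\prec\nu$ be a model measure on $[0,h]$. Suppose that $\nu$ is carried by $\{\ell_0\geq0\}$, where $\ell_0$ is affine and $\ell_0(z,0)=z$. For every integer $k\geq1$, there is a partition of $\R^n$ into sets $F_0,\dots,F_{k-1}$ with $\int_{F_j}v\,d\nu=0$ for all $j$ and
\begin{align}\label{eq:peel}
\sum_j\Big(\int_{F_j}(u-t)\,d\nu\Big)_+\geq C_\tau(t)-\frac hk\qquad\text{for all }t\geq0.
\end{align}
\end{lemma}

\begin{IEEEproof}
Put $t_i=ih/k$. For $i=0,\dots,k-1$, we construct decreasing convex sets $H_i$, model measures $\tau_i$ and affine functions $\ell_i$. With $\nu_i$ denoting the restriction of $\nu$ to $H_i$, they will satisfy:
\begin{enumerate}
\item[(a)] $\nu_i\in\mathcal N$, $\tau_i\prec\nu_i$, and the support of $\tau_i$ has left endpoint $t_i$;
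\item[(b)] $\ell_i(z,0)=z-t_i$, and $\nu_i$ is carried by $\{\ell_i\geq0\}$;
\item[(c)] $C_{\tau_i}\geq C_\tau$ on $[t_i,\infty)$.
\end{enumerate}
Start with $H_0=\R^n$ and $\tau_0=\tau$. Given stage $i<k-1$, let $\ell_{i+1}$ be a balanced cut of $\nu_i$ at $t_{i+1}$. By (c), $C_{\tau_i}(t_{i+1})>0$, so $t_{i+1}$ is interior to the support of $\tau_i$. Applying $\tau_i\prec\nu_i$ to $\pm\ell_{i+1}$ shows that both sides of the cut have positive mass. Let $\tau'$ be the model measure that Lemma~\ref{lem:cut} gives for this cut.

Adding the relations for its two parts gives $\tau'\prec\nu_i$. In particular, $\tau'$ and $\tau_i$ have the same mass and mean. By (b), $\bar C_{\tau'}(t_i)\leq\int(-\ell_i)_+\,d\nu_i=0$, so the left endpoint of $\tau'$ is at least $t_i$. Finally,
\[
C_{\tau'}(t_{i+1})=\int_{\{\ell_{i+1}>0\}}\ell_{i+1}\,d\nu_i\geq C_{\tau_i}(t_{i+1}).
\]
Lemma~\ref{lem:cross} now yields $C_{\tau'}\geq C_{\tau_i}$ on $[t_{i+1},\infty)$. Hence (a)--(c) hold for $H_{i+1}=H_i\cap\{\ell_{i+1}>0\}$ and $\tau_{i+1}=\tau'_+$.

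Set $H_k=\emptyset$ and $F_j=H_j\setminus H_{j+1}$. Then $\int_{F_j}v\,d\nu=0$. At $t=t_i$ with $i<k$, the left-hand side of \eqref{eq:peel} is at least
\[
\int_{H_i}(u-t_i)\,d\nu=C_{\tau_i}(t_i)\geq C_\tau(t_i).
\]
For $t\geq h$, it is at least $C_\tau(t)=0$. The left-hand side is nonincreasing in $t$ and $C_\tau$ is $1$-Lipschitz, so \eqref{eq:peel} also holds between the grid points.
\end{IEEEproof}

The following inequality controls the first cut. For $\kappa=0$, it is the case $p=1$ of \cite[Theorem 1]{MRTT}. As in that work, the proof reduces the problem to a one-parameter family of two-sided laws.

\begin{lemma}\label{lem:moment}
Let $D$ be a real random variable with zero mean and a density. If its law is $\kappa$-concave with $-1/2<\kappa\leq1/2$, then $4(\E|D|)^2\geq c_\kappa\E[D^2]$.
\end{lemma}

\begin{IEEEproof}
Let $\alpha=\kappa/(1+\kappa)\in(-1,1/3]$, so that $c_\kappa=2(1+\alpha)$. For $x\geq0$, put $e(x)=(1-\alpha x)_+^{1/\alpha}$. All expressions at $\kappa=0$ are understood as limits. Note that $\int_0^\infty e=1/(1+\alpha)$.

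The tail $H(t)=\Pr(D>t)$ and the function $1-H$ are $\kappa$-concave. By (F2), $C(t)=\E[(D-t)_+]$ and $\bar C(t)=\E[(t-D)_+]=C(t)+t$ are $\alpha$-concave. Both are continuously differentiable.

After a reflection, assume that $H(0)\leq1/2$. Since $H(D)$ is uniform on $[0,1]$, Jensen's inequality for $H^\kappa/\kappa$ gives $H(0)\geq(1+\kappa)^{-1/\kappa}=e(1)^{1-\alpha}$. Hence there is $x\in[0,1]$ with $H(0)=e(x)^{1-\alpha}/(2-x)$. Rescale $D$ so that $C(0)=e(x)/(2-x)$. Then
\[
C_*(t)=\frac{e(t+x)}{2-x},\qquad t\geq-x,
\]
has the same value and derivative as $C$ at $0$. Since $C_*^\alpha$ is affine where $C_*>0$, $\alpha$-concavity gives $C\leq C_*$ on $[-x,\infty)$.

The function $C^{\alpha-1}|C'|$ is nondecreasing on $[-x,0]$, whereas $C_*^{\alpha-1}|C_*'|$ is constant there. So $|C'(-x)|\leq|C_*'(-x)|=1/(2-x)$. It follows that
\[
\bar C(-x)\leq\frac{(1-x)^2}{2-x},\qquad \bar C'(-x)\geq\frac{1-x}{2-x}.
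\]
If $\bar C(-x)>0$, then $\alpha$-concavity gives $\bar C(-x-y)\leq\bar C(-x)\,e\big(y\bar C'(-x)/\bar C(-x)\big)$ for $y\geq0$. Therefore,
\[
\int_{-\infty}^{-x}\bar C\leq\frac{(1-x)^3}{(1+\alpha)(2-x)},
\]
which is also true if $\bar C(-x)=0$. With $a=(1-\alpha)/2$, we obtain
\[
\frac{\E[D^2]}2=\int_{-x}^\infty C-\frac{x^2}2+\int_{-\infty}^{-x}\bar C
\leq\frac{1+(1-x)^3}{(1+\alpha)(2-x)}-\frac{x^2}2=\frac{1-x+ax^2}{1+\alpha}.
\]
Since $\E|D|=2C(0)=e(x)/(1-x/2)$, it remains to show that
\[
F(x)\triangleq2\log e(x)-2\log(1-x/2)-\log(1-x+ax^2)\geq0\quad\text{on }[0,1].
\]
Differentiation gives
\[
F'(x)=\frac{(1-2\alpha)\,x(1-x)(1-2ax)}{(1-\alpha x)(2-x)(1-x+ax^2)}.
\]
Thus $F$ first increases and then possibly decreases, and its minimum is at an endpoint. We have $F(0)=0$ and $F(1)=\log8-y\coth(y/2)$, where $y=\log(1-\alpha)$ satisfies $|y|\leq\log2$. The function $y\coth(y/2)$ is even, increases with $|y|$, and equals $\log8$ at $y=\log2$. Hence $F(1)\geq0$.
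\end{IEEEproof}

\begin{lemma}\label{lem:message}
Let $T\in\R^n$, $n\geq2$, have zero mean, identity covariance and a $\kappa$-concave law, where $-1/2<\kappa\leq1/n$. Then there are $\beta\in(-1,1)$, $L\geq\sqrt{c_\kappa}$ and a random variable $\Xi'$, jointly distributed with $T$, that satisfy \eqref{eq:message}.
\end{lemma}

\begin{IEEEproof}
The law $\nu$ of $T$ belongs to $\mathcal N$. Let $\ell=u-b^Tv$ be a balanced cut at $0$, and put $D=\ell(T)$. This variable is $\kappa$-concave, with zero mean and $\E[D^2]=1+\|b\|^2\geq1$. By Lemma~\ref{lem:moment}, $2\E|D|\geq\sqrt{c_\kappa}$. Lemma~\ref{lem:cut} gives a model probability measure $\tau$ with zero mean and $C_\tau(0)=\E|D|/2$.

Apply Lemma~\ref{lem:peel} to $(\nu_+,\tau_+)$ and, after the reflection $u\mapsto-u$, to $(\nu_-,\tau_-)$. Intersecting the cells with the respective half-spaces gives $2k$ cells. The conditional mean of $T$ given its cell has the form $(A_k,0,\dots,0)$. By \eqref{eq:peel},
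\[
\E[(A_k-t)_+]\geq C_\tau(t)-O(1/k)\ \ (t\geq0),\qquad
\E[(t-A_k)_+]\geq\bar C_\tau(t)-O(1/k)\ \ (t\leq0).
\]
As $A_k$ and $\tau$ both have zero mean, the first inequality holds for all $t$. As in the proof of Lemma~\ref{lem:compact}, a subsequence of $(T,A_k)$ converges to a pair $(T,A)$ with $\E[T|A]=(A,0,\dots,0)$ and $\E[(A-t)_+]\geq C_\tau(t)$ for all $t$. By (F3), there is $B$ with law $\tau$ and $\E[A|B]=B$. Generate $B$ from $A$, conditionally independently of $T$. Then $\E[T|B]=(B,0,\dots,0)$.

It remains to change variables. Let $[l,h]$ be the support of $\tau$, where $l<0<h$. Its density is proportional to $(L+\beta z)^{-3}$, and we normalize the positive affine function $L+\beta z$ so that it equals $h$ at $z=h$. The increasing substitution $\xi=z/(L+\beta z)$ has inverse $z=L\xi/(1-\beta\xi)$. It maps $\tau$ to a law with density proportional to $1-\beta\xi$ on some interval $[\xi_0,1]$ with $\xi_0<0$. Zero mean of $\tau$ reads $\int_{\xi_0}^1\xi\,d\xi=0$, so $\xi_0=-1$. Since $1-\beta\xi=L/(L+\beta z)>0$ on $[-1,1]$, we have $|\beta|<1$. Finally, $C_\tau(0)=\int_0^1(L\xi/2)\,d\xi=L/4$, so $L=2\E|D|\geq\sqrt{c_\kappa}$. Take $\Xi'=B/(L+\beta B)$.
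\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{KGY} E.~Kaz{\i}kl{\i}, S.~Gezici, and S.~Y\"uksel, ``Quadratic privacy-signaling games and the MMSE information bottleneck problem for Gaussian sources,'' \emph{IEEE Transactions on Information Theory}, vol.~68, 2022, arXiv:2005.05743.

\bibitem{CS} V.~P. Crawford and J.~Sobel, ``Strategic information transmission,'' \emph{Econometrica}, vol.~50, pp. 1431--1451, 1982.

\bibitem{KG} E.~Kamenica and M.~Gentzkow, ``Bayesian persuasion,'' \emph{American Economic Review}, vol. 101, pp. 2590--2615, 2011.

\bibitem{Tamura} W.~Tamura, ``Bayesian persuasion with quadratic preferences,'' SSRN 1987877, 2018.

\bibitem{SB} M.~O. Say{\i}n and T.~Ba\c{s}ar, ``Bayesian persuasion with state-dependent quadratic cost measures,'' \emph{IEEE Transactions on Automatic Control}, vol.~67, pp. 1241--1252, 2022.

\bibitem{MVL} H.~Munif, V.~S. Varma, and S.~Lasaulce, ``Strategic Gaussian signaling under linear sensitivity mismatch,'' arXiv:2602.19292.

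\bibitem{KGY26} E.~Kaz{\i}kl{\i}, S.~Gezici, and S.~Y\"uksel, ``Truth revelation, information hiding, or misinformation: Characterization of equilibrium outcomes in signaling games,'' arXiv:2609.05489.

\bibitem{ADAL} S.~Asoodeh, M.~Diaz, F.~Alajaji, and T.~Linder, ``Estimation efficiency under privacy constraints,'' \emph{IEEE Transactions on Information Theory}, vol.~65, pp. 1512--1534, 2019.

\bibitem{RG} B.~Rassouli and D.~G\"und\"uz, ``On perfect privacy,'' arXiv:1712.08500.

\bibitem{KX} D.~Kramkov and Y.~Xu, ``An optimal transport problem with backward martingale constraints motivated by insider trading,'' \emph{Annals of Applied Probability}, vol.~32, 2022.

\bibitem{KS1} D.~Kramkov and M.~S\^irbu, ``Backward martingale transport and Fitzpatrick functions in pseudo-Euclidean spaces,'' arXiv:2209.04664.

\bibitem{KS2} D.~Kramkov and M.~S\^irbu, ``Backward martingale transport maps and equilibrium with insider,'' arXiv:2304.08290.

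\bibitem{MS} S.~Malamud and A.~Schrimpf, ``Persuasion by dimension reduction,'' preprint, 2021.

\bibitem{DK} P.~Dworczak and A.~Kolotilin, ``The persuasion duality,'' \emph{Theoretical Economics}, vol.~19, 2024.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits, ``Random walks in a convex body and an improved volume algorithm,'' \emph{Random Structures \& Algorithms}, vol.~4, pp. 359--412, 1993.

\bibitem{CH} A.~Chakraborty and R.~Harbaugh, ``Persuasion by cheap talk,'' \emph{American Economic Review}, vol. 100, pp. 2361--2382, 2010.

\bibitem{Ball} K.~Ball, ``Logarithmically concave functions and sections of convex sets in $\R^n$,'' \emph{Studia Mathematica}, vol.~88, pp. 69--84, 1988.

\bibitem{Bobkov} S.~G. Bobkov, ``Convex bodies and norms associated to convex measures,'' \emph{Probability Theory and Related Fields}, vol. 147, pp. 303--332, 2010.

\bibitem{KN} S.~Karlin and A.~Novikoff, ``Generalized convex inequalities,'' \emph{Pacific Journal of Mathematics}, vol.~13, pp. 1251--1279, 1963.

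\bibitem{MRTT} J.~Melbourne, M.~Roysdon, C.~Tang, and T.~Tkocz, ``From simplex slicing to sharp reverse H\"older inequalities,'' arXiv:2505.00944.

\bibitem{Eitan} Y.~Eitan, ``The centered convex body whose marginals have the heaviest tails,'' arXiv:2110.14382.

\bibitem{HS} J.~C. Harsanyi and R.~Selten, \emph{A General Theory of Equilibrium Selection in Games}. MIT Press, 1988.

\bibitem{Borell} C.~Borell, ``Convex set functions in $d$-space,'' \emph{Periodica Mathematica Hungarica}, vol.~6, pp. 111--136, 1975.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{Journal of Functional Analysis}, vol.~22, pp. 366--389, 1976.

\bibitem{Strassen} V.~Strassen, ``The existence of probability measures with given marginals,'' \emph{Annals of Mathematical Statistics}, vol.~36, pp. 423--439, 1965.

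\bibitem{KM} G.~Koshevoy and K.~Mosler, ``Lift zonoids, random convex hulls and the variability of random vectors,'' \emph{Bernoulli}, vol.~4, pp. 377--399, 1998.

\end{thebibliography}
\end{document}
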